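\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\vr{\varrho}
\def\la{\lessapprox}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\tY{\widetilde{\mathcal{Y}}}
\def\Sy{\mathcal{S}}
\def\N{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\nn{\mathfrak{n}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Singularities near the Minkowski spacetime]{Singularities arbitrarily close to the Minkowski spacetime for the Einstein-Vlasov system}
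\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct arbitrarily small, smooth, asymptotically flat data for the massive Einstein-Vlasov system whose maximal development is singular. The ADM mass, all $L^q$-norms of the distribution function, the velocities of the particles, and high Sobolev norms of the metric perturbation are small at the same time. The solution is global in wave coordinates and converges uniformly to the Minkowski metric. Nevertheless, open sets of timelike and of null geodesics are future incomplete, and the Ricci curvature blows up along them. Hence the stability theorems of Lindblad-Taylor \cite{LT}, Fajman-Joudioux-Smulevici \cite{FJS} and Wang \cite{Wang} do not extend to data that are small only in terms of the conserved quantities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A self-gravitating gas without collisions, such as a galaxy or a dark matter halo, is modelled in General Relativity by the Einstein-Vlasov system, see Andr\'easson \cite{And} for a survey. This paper concerns the question of how small such a gas must be in order not to produce a singularity.

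The unknowns are a Lorentzian metric $g$ of signature $(-,+,+,+)$ and a function $f\geq0$ on the mass shell, which consists of the future directed momenta with $g^{\mu\nu}p_\mu p_\nu=-1$. They satisfy
\be\label{EV}
\Ric(g)-\tfrac12R(g)g=8\pi\mathbf{T}(f),\qquad \mathbf{X}_gf=0,
\ee
where $\mathbf T(f)$ is the energy-momentum tensor and $\mathbf X_g$ is the geodesic spray.

The Minkowski solution $(\eta,0)$ is known to be stable, and in particular its perturbations are geodesically complete, if $f$ is small in a norm with strong spatial weights. Such norms force the gas to disperse from the start, and they are not conserved. The quantities that are conserved, and that measure the gas physically, are the ADM mass and the norms $\|f\|_{L^q}$, $1\le q\le\infty$. We show that smallness of all of them does not prevent a singularity. This remains so if all particles are slow and the metric stays close to $\eta$ for all time.

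\subsection{The PDE formulation in wave coordinates}
We parametrize the mass shell by $(t,x,p)$, where $p=(p_1,p_2,p_3)$ are the covariant components, and write $p_0=-\mathcal H(g,p)$. The Vlasov equation becomes
\be\label{vlasov}
\p_tf+V\cdot\p_xf+F\cdot\p_pf=0,\qquad V[g]:=\p_p\mathcal H,\quad F[g]:=-\p_x\big(\mathcal H(g,p)\big).
\ee
Its flow preserves $dx\,dp$. For bounded $p$ we have $V=v+O(g-\eta)$, where $v=v(p):=p/\jb{p}$, and $F=O(\nabla g)$. The Einstein equations read $\Ric=8\pi S$, where
\[
S_{\mu\nu}[g,f]:=\int\Sigma_{\mu\nu}(g,p)f\,dp,\qquad \Sigma_{\mu\nu}(g,p):=\frac{p_\mu p_\nu+\frac12g_{\mu\nu}}{p^0\sqrt{|\det g|}}.
\]
Let $\Gamma_\mu[g]:=g_{\mu\nu}g^{\alpha\beta}\Gamma^\nu_{\alpha\beta}$. We use the reduced operator
\be\label{reduced}
\E_{\mu\nu}[g,f]:=-2\Ric_{\mu\nu}+2\nabla_{(\mu}\Gamma_{\nu)}+16\pi S_{\mu\nu}=g^{\alpha\beta}\p_\alpha\p_\beta g_{\mu\nu}-Q_{\mu\nu}(g)(\p g,\p g)+16\pi S_{\mu\nu}.
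\ee
Here $Q$ is quadratic in $\p g$, and its precise form plays no role. If $f$ solves \eqref{vlasov}, then the Bianchi identity gives
\be\label{bianchi}
\nabla^\alpha\nabla_\alpha\Gamma_\mu+\Ric_\mu{}^\nu\,\Gamma_\nu=\nabla^\nu\big(\E_{\mu\nu}-\tfrac12g_{\mu\nu}\operatorname{tr}\E\big).
\ee
A solution of \eqref{vlasov} with $\E=0$ and $\Gamma=0$ solves \eqref{EV} in wave coordinates. Our initial data $(\bar g,k,f_0)$ are obtained by restricting such a solution to a slice, so they satisfy the constraint equations.

\subsection{Previous results}
In vacuum, the stability of the Minkowski spacetime is due to Christodoulou-Klainerman \cite{CK}, and a proof in wave coordinates was given by Lindblad-Rodnianski \cite{LR}. Shen \cite{Shen} recently reached the scale invariant rate of decay. For slower rates, incompleteness follows by rescaling one collapsing solution, see \cite{Shen}.

For the massive Einstein-Vlasov system, Rein-Rendall \cite{RR} treated compactly supported spherically symmetric data. The symmetry was removed in \cite{LT,FJS}. Wang \cite{Wang} then removed all support conditions, at the price of high polynomial weights on $f_0$ and on its derivatives in $x$ and $p$. For massless particles see \cite{BFJST}. Bigorgne \cite{Big} conjectured, for a class of Vlasov-wave systems, that a weighted bound on $f_0$ without derivatives suffices. He also showed that large fields without null structure can make momenta grow polynomially. Trapped surfaces are known to form from suitable large data \cite{AR}.

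For simpler models of gravity, the conserved quantities do exclude singularities. Smooth compactly supported solutions of the Vlasov-Poisson system are global \cite{Pf,LP}. For the attractive relativistic Vlasov-Poisson system, spherically symmetric solutions are global if $\|f_0\|_{L^{3/2}}$ is small \cite{GS,KT}. This is the kinetic form of the Chandrasekhar limit. Our result shows that no such threshold guarantees the geodesic completeness of solutions of \eqref{EV}.

\subsection{The main result}

\begin{theorem}\label{main}
Let $\epsilon,\delta\in(0,1/200)$ and $n_0\in\mathbb N$. There is a smooth axisymmetric solution $(g,f)$ of \eqref{EV} in wave coordinates on $[0,\infty)\times\R^3$, which is the maximal future development of its data $(\bar g,k,f_0)$ and has the following properties.
\begin{enumerate}
\item[(i)] (The gas is small.) We have $|p|\le\epsilon$ on $\operatorname{supp}f$, $\|f_0\|_{L^1}\le\epsilon$, and
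\[
\big\|\jb{x}^{1-1/q-\delta}\,\p_x^\alpha f_0\big\|_{L^q_{x,p}}\le\epsilon\qquad\text{for all }1\le q\le\infty,\ |\alpha|\le n_0.
\]
\item[(ii)] (The initial metric is small and asymptotically flat.) The ADM energy is at most $\epsilon$, $|\bar g_{ij}-\delta_{ij}|\le\epsilon\jb x^{-1}$, $|\nabla\bar g|+|k|=O(|x|^{-2})$, and
\[
\|\jb x^{1/200}(\nabla\bar g,k)\|_{L^2}+\|\jb x^{1+1/200}\nabla(\nabla\bar g,k)\|_{H^{n_0}}\le\epsilon.
\]
\item[(iii)] (The metric stays small.) For $|\alpha|\le2$ we have $|\p^\alpha(g-\eta)|\le\epsilon(1+t)^{-1+\delta}$.
\item[(iv)] (The spacetime is singular.) There are non-empty open sets of timelike geodesics and of null geodesics $\gamma$ that have finite affine length to the future, and along which $\Ric(\dot\gamma,\dot\gamma)\to+\infty$. In particular, they cannot be continued in any $C^2$ extension of the spacetime.
\end{enumerate}
\end{theorem}

\begin{remark}
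The theorem is not a consequence of scaling. A dilation by $r$ multiplies the mass $M$ by $r$ and $\|f\|_{L^\infty}$ by $r^{-2}$. The quantities $M^2\|f\|_{L^\infty}$, $\|f\|_{L^{3/2}}$, $\sup_{\operatorname{supp}f}|p|$ and $\|(\nabla\bar g,k)\|_{\dot H^{1/2}}$ are invariant, and all of them are arbitrarily small here.
\end{remark}

\begin{remark}
The singularity is a blow-up of the curvature in a parallel frame, as $t\to\infty$. The curvature invariants tend to zero. The incomplete geodesics are those of observers and light rays, and do not lie in the support of $f$. We do not prove that a trapped surface forms, nor that this behavior is generic. Our $f_0$ decays slowly in $x$ and has large derivatives in $p$, so there is no conflict with \cite{LT,FJS,Wang}.
\end{remark}

\subsection{Main ideas of the proof}

\subsubsection{A gravitational accelerator}
Let $e$ be the unit vector along the $z$-axis. The gas is a superposition of slow clouds. The cloud with label $s$ has mass $m(s)\,ds$. It contracts to a ball of radius $b(s)$ near the point $se$ at time $s$, and then disperses. Although all particles are slow, the dense spot moves with the speed of light. It has density $m/b^2$ and carries a potential well of depth $m$ and width $b$. A photon that rides on the rear slope of the well gains energy at the relative rate $m/b$. We choose
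\[
b(s)=(\log s)^{-2},\qquad m(s)=Kb(s)/s,\qquad s\gtrsim T.
\]
The total mass is $O(K/\log T)$ and the density is $O(K\log^2s/s)$, so both are small when $T$ is large. The energy of the photon grows like $t^{cK}$, independently of $T$. For large $K$ its affine length is therefore finite.

The mechanism is a gravitational version of Fermi acceleration \cite{Fermi} and of phase stable wakefield acceleration \cite{TD}. In Moschidis' proof of the instability of anti-de Sitter space \cite{Mos}, many small exchanges of energy between Vlasov beams also add up. There the encounters are repeated by a reflecting boundary, which is not available here.

\subsubsection{The approximate solution}
The well amplifies short gravitational waves too, and energy estimates lose a factor $t^{CK}$. We therefore first solve the equations up to an error that decays faster than every power. The iteration loses derivatives but gains decay, because waves of moderate frequency cannot stay in the narrow well. To see this, we commute only with those symmetries that preserve the null line $x=te$.

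\subsubsection{The remainder}
We then solve backwards from $t=\infty$, as in \cite{Merle,DHR}. This step must not lose derivatives. The Vlasov density enters the wave equation linearly, and a direct estimate would allow faster than polynomial growth. We remove this term by a truncated, physical space version of the modified profile of \cite{Wang}.

\subsection{Notation}
We work on $\{t\ge T\}$ and translate time at the end. The parameters are chosen in the order $\epsilon,\delta,n_0$, then $K$, then $T$, which is always large. We write $x=(x_\perp,z)$, $\nabla=\p_x$ (outside \eqref{reduced} and \eqref{bianchi}), $\p=\p_{t,x}$, $\Box=-\p_t^2+\Delta$, $a_\pm=\max\{\pm a,0\}$, and
\[
\vr:=(t^2+|x|^2)^{1/2},\quad \bar x:=x-te,\quad d:=\jb{\bar x},\quad u:=t-z,\quad L:=\p_t+\p_z .
\]
When a cloud $s$ is considered, $\tau:=t-s$ and $\Lambda:=s+t$. We fix a smooth radial function $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$.

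\emph{All constants are independent of $T$}, and membership in a function space is meant with bounds independent of $T$. We write $A\la B$ if $A\le C_\theta\vr^\theta B$ for every $\theta>0$. In estimates that involve only $t$, or only $s$ and $t$, we replace $\vr^\theta$ by $t^\theta$ or $\Lambda^\theta$.

\subsection{Organization}
\begin{itemize}
\item In section \ref{prel}, we define the accelerator and the function spaces, and reduce Theorem \ref{main} to three propositions.
\item In section \ref{secvlasov}, we solve the Vlasov equation on admissible metrics.
\item In section \ref{secapprox}, we construct the approximate solution.
\item In section \ref{secexact}, we correct it to an exact solution.
\item In section \ref{secgeo}, we find the incomplete geodesics.
\end{itemize}

\section{Preliminary}\label{prel}

\subsection{The linear field of one cloud}
Let $f_*(x,p):=\chi(x+Y_*e)\chi(4p/\epsilon)$, where $Y_*\in\R$ is chosen below. The kernel
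\[
G_p(x):=\big((1-|v|^2)|x|^2+(v\cdot x)^2\big)^{-1/2}\ge|x|^{-1}
\]
satisfies $(\Delta-(v\cdot\nabla)^2)G_p=-4\pi\delta_0$. We set
\[
S^*(t,x):=\int\Sigma(\eta,p)f_*(x-tv,p)\,dp,\qquad H(t,x):=4\int\Sigma(\eta,p)\,\big(G_p*f_*(\cdot,p)\big)(x-tv)\,dp.
\]
Then $\Box H=-16\pi S^*$. Since $p^\mu\p_\mu$ annihilates functions of $x-tv$, the tensor $H$ satisfies the linearized wave coordinate condition. The profile of the potential well is
\[
\Phi(Y):=\int_\R\big[H_{LL}(\tau,Y+\tau e)-H_{LL}(\tau,\tau e)\big]\,d\tau,\qquad Y\in\R^3.
\]

\begin{lemma}\label{cloud}
We have $|\p^\alpha H|\lesssim\jb{t,x}^{-1-|\alpha|}$. The function $\Phi$ is smooth and axisymmetric. One can choose $Y_*$ such that, for some $\lambda,\omega_0>0$,
\be\label{well}
\p_z\Phi(0)=2\lambda,\qquad \p_i\p_j\Phi(0)=-2\omega_0^2\delta_{ij}\quad(i,j\in\{1,2\}).
\ee
\end{lemma}
\begin{proof}
The bound is clear for $|t|\le1$. For $|t|\ge1$ we write
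\[
H=\int\chi(x'+Y_*e)\,|t|^{-1}\Psi\Big(\frac{x-x'}t\Big)dx',\qquad \Psi(\xi):=4\int\Sigma(\eta,p)\,G_p(\xi-v)\chi(4p/\epsilon)\,dp.
\]
Taking $\xi-v$ as the variable of integration shows that $\Psi$ is smooth, and it is a symbol of order $-1$. The bound follows, and so does the smoothness of $\Phi$.

Take first $Y_*=0$. Since $\Sigma_{LL}(\eta,p)>0$, we have $H_{LL}\gtrsim\jb{t,x}^{-1}$. In the integral defining $\Phi(Ye)$, with $Y\ll-1$, the range $|\tau|\ge2|Y|$ contributes $O(1)$. On the remaining range, the first term contributes $O(1)$ and the second at most $-c\log|Y|$. Hence $\Phi(Ye)\to-\infty$, and $\p_z\Phi(Y_*e)>0$ for some $Y_*$. Using this $Y_*$ in $f_*$ moves this point to the origin.

Finally, $\Box=\Delta_\perp-L(\p_t-\p_z)$ gives $\Delta_\perp\Phi(0)=-16\pi\int S^*_{LL}(\tau,\tau e)\,d\tau$. The integrand is non-negative, and positive at $\tau=-Y_*$. Axisymmetry now gives \eqref{well}.
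\end{proof}

\subsection{The first approximation}
We set
\[
b(s):=(\log s)^{-2},\qquad m(s):=\frac{Kb(s)}s\Big(1-\chi\Big(\frac s{2T}\Big)\Big),\qquad M:=\int m\,ds\le\frac K{\log T},
\]
\be\label{h0}
h^0(t,x):=\int\frac{m(s)}{b(s)}\,H\Big(\frac{t-s}{b(s)},\frac{x-se}{b(s)}\Big)ds .
\ee
All integrals in $s$ are over $s\ge2T$. Light is slightly delayed by this field, so we delay the well by the same amount. Let
\[
\zeta(t):=-\frac12\int_T^th^0_{LL}(t',t'e)\,dt',\qquad c(t):=(t+\zeta(t))e,\qquad \tilde\zeta(t,x):=\zeta(t)\chi(4\bar x/t),
\]
\[
g_1(t,x):=\eta+h^0\big(t,x-\tilde\zeta(t,x)e\big).
\]
We denote by $\Sy^{a,a'}$ the class of functions with $|L^j\p_x^\alpha\phi|\la\vr^{-a-j}d^{-a'-|\alpha|}$ for all $j,\alpha$. Note that $\p\,\Sy^{a,a'}\subset\Sy^{a,a'+1}$.

\begin{lemma}\label{super}
Let $a\ge0$ and $n\ge1$. Suppose that the smooth function $q(s,\tau,x')$ vanishes for $s\le2T$, and that for all $j,\alpha$ and $\theta>0$,
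\[
|\p_s^j\p_{\tau,x'}^\alpha q|\lesssim s^{-1-j}(s+|\tau|+|x'|)^{-a+\theta}\jb{\tau,x'}^{-n-|\alpha|}.
\]
Then $\int q(s,t-s,x-se)\,ds\in\Sy^{1+a,n-1}$. If the hypothesis holds with a sum of such bounds, then so does the conclusion.
\end{lemma}
\begin{proof}
We have $\jb{\tau,x-se}\sim|\tau|+d$. Split the integral with the cutoff $\chi(10s/\vr)$. Where $s\le\vr/5$ we have $|\tau|+d\sim\vr$, so every derivative gains $\vr^{-1}$, and $\int s^{-1}ds\la1$. Where $s\ge\vr/10$, note that $L$ acts on the last two arguments of $q$ as $-d/ds$. After an integration by parts, each $L$ gains $\vr^{-1}$. It remains to use
\[
\int_{\vr/10}^\infty s^{-1-a+\theta}(|\tau|+d)^{-n-|\alpha|}ds\lesssim\vr^{-1-a+2\theta}d^{1-n-|\alpha|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{first}
We have $g_1-\eta\in\Sy^{1,0}$, $\Gamma[g_1]\in\Sy^{2,1}$ and $|g_1-\eta|+|\zeta'|\lesssim t^{-1}$. With $b=b(t)$,
\be\label{sharp}
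|\p^\alpha g_1|\lesssim b\,\vr^{-1}\big(b+|x-c(t)|\big)^{-|\alpha|}+\vr^{-1-|\alpha|},\qquad|\alpha|=1,2.
\ee
For $t\ge4T$ and $|y|\le1$,
\be\label{expansion}
(g_1)_{LL}(t,c(t)+y)=-2\zeta'(t)+m(t)\Phi(y/b)+r(t,y),\qquad|\p_y^\alpha r|+t|\p_t\p_y^\alpha r|\la t^{-3/2}.
\ee
\end{lemma}
\begin{proof}
Lemmas \ref{cloud} and \ref{super} give $h^0\in\Sy^{1,0}$, and
\be\label{h0bound}
|\p^\alpha h^0|\lesssim\int m(s)\big(b(s)+|\tau|+|\bar x|\big)^{-1-|\alpha|}ds.
\ee
The range $s\notin[t/2,2t]$ contributes $O(M\vr^{-1-|\alpha|})$. The remaining range contributes $O(b\vr^{-1}(b+|\bar x|)^{-|\alpha|})$ if $\alpha\neq0$, and $O(b\,t^{-1}\log t)$ if $\alpha=0$. Thus $|\zeta'|\lesssim t^{-1}$, $|\zeta|\lesssim\log t$ and $|\p^\alpha\tilde\zeta|\la\vr^{-|\alpha|}$. The bounds on $g_1$ follow from the chain rule. Since $h^0$ satisfies the linearized gauge condition, $\Gamma[g_1]$ consists of terms $O(\p\tilde\zeta)\p h^0$ and $O(h^0)\p h^0$, which lie in $\Sy^{2,1}$.

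Let $q(s,\tau,x')$ be the $LL$ component of the integrand of \eqref{h0}. Then
\[
(g_1)_{LL}(t,c(t)+y)+2\zeta'(t)=\int\big[q(t-\tau,\tau,y+\tau e)-q(t-\tau,\tau,\tau e)\big]d\tau .
\]
If the first argument of $q$ is replaced by $t$, the integral becomes $m(t)\Phi(y/b)$. The bracket is $\la s^{-1}\jb\tau^{-2}$, and its derivative in the first argument is $\la s^{-2}\jb\tau^{-2}$. The same holds for its $y$-derivatives. Treating $|\tau|\le t/2$ and $|\tau|\geq t/2$ separately, we get $|\p_y^\alpha r|\la t^{-2}$. Moreover $|\p_t^2\p_y^\alpha r|\la t^{-3}$, because $h^0\in\Sy^{1,0}$. Interpolation on $[t,2t]$ gives \eqref{expansion}.
\end{proof}

\subsection{Vector fields and function spaces}
Let $Z$ denote any of
\[
\p_\mu,\quad D=t\p_t+x\cdot\nabla,\quad B=t\p_z+z\p_t,\quad\Omega=x_1\p_2-x_2\p_1,\quad N_i=u\p_i+x_iL\quad(i=1,2).
\]
They span a Lie algebra, and $[\Box,Z]$ is a multiple of $\Box$. The fields $D,B,\Omega,N_i$ are linear combinations of $tL$, $\bar x_jL$ and $\bar x_j\p_l$. Hence every $Z$ preserves $\Sy^{a,a'}$. We record that
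\be\label{algebra}
D+B=(t+z)L+x_\perp\cdot\p_\perp,\qquad u(D+B)-x_iN_i=(t^2-|x|^2)L,\qquad B=zL+u\p_z.
\ee

\begin{definition}
Let $\kappa:=1/64$ and
\[
\|\phi\|_{\sigma,n}:=\sup_{t\ge T}\sum_{|I|\le n}\big\|\vr^\sigma\jb{u_+}^{3/8}\big(|\p Z^I\phi|+d^{-1}|Z^I\phi|\big)\big\|_{L^2_x}.
\]
We write $\phi\in\X^\sigma$ if $\|\phi\|_{\sigma',n}<\infty$ for all $\sigma'<\sigma$ and all $n$. We write $R\in\Y^\sigma$ if $\sup_t\|\vr^{1+\sigma'}\jb{u_+}^{3/8}Z^IR\|_{L^2_x}<\infty$ for all $\sigma'<\sigma$ and all $I$. The space $\tY^\sigma$ consists of the sums of an element of $\Y^\sigma$ and an element of $\Y^{\sigma-1/4}$ supported in the \emph{tube} $\{|\bar x|\le2t^{1/8}\}$.

An axisymmetric metric $g=g_1+\phi$ is \emph{admissible} if $\phi\in\X^{1+\kappa}$ and $\|\phi\|_{1+\kappa/2,10}\le1$.
\end{definition}

The cloud $s$ will stay in the set $\mathcal M_s:=\{|x-c(s)|\le1+|\tau|/50\}$. There $\vr\sim\Lambda$, and $d$ and $\jb{u_+}$ are comparable to $\jb\tau$ and $\jb{\tau_+}$ up to a factor $\log s$.

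\begin{lemma}\label{pointwise}
Let $\sigma\ge0$, $\|\phi\|_{\sigma,n+3}\le1$, $|I|\le n$ and $j+|\alpha|\le n$. Then
\begin{align}
|Z^I\phi|&\lesssim\vr^{-\sigma}&&\text{everywhere},\label{pw1}\\
|L^j\p^\alpha\phi|&\la\vr^{-\sigma-j}d^{-|\alpha|}\jb{u_+}^{-7/8}&&\text{on every }\mathcal M_s,\label{pw2}\\
|\p Z^I\phi|&\lesssim\vr^{-\sigma-1}&&\text{for }|x|\ge2t.\label{pw3}
\end{align}
\end{lemma}
\begin{proof}
The estimate \eqref{pw1} follows from $\dot H^1\cap\dot H^2\subset L^\infty$, applied to $\vr^\sigma Z^I\phi$. Where $d\lesssim\log^2\vr$, it implies \eqref{pw2} by the first identity in \eqref{algebra}.

The rest of $\mathcal M_s$ lies in the cone $\{|x_\perp|\le|u|/10,\ t+z\ge\vr/4\}$. In a slightly wider cone we have $|t^2-|x|^2|\sim|u|\vr$. By \eqref{algebra} and the definition of $N_i$, the fields $\vr L$ and $u\p_x$ are there combinations of the $Z$ with coefficients in $\Sy^{0,0}$. The Sobolev inequality on balls of radius comparable to $|u|$ gives $|Z^I\phi|\lesssim\vr^{-\sigma}d^{-1/2}\jb{u_+}^{-3/8}$. This proves \eqref{pw2}.

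For $|x|\ge3t/2$, the identities \eqref{algebra} express in the same way $\vr L$, and then $u\p_i$ and $x_\perp\cdot\p_\perp$. Together with $\Omega$, this controls $\vr\p_1$ and $\vr\p_2$. The Sobolev inequality on boxes with sides comparable to $\vr,\vr,1$ gives \eqref{pw3}.
\end{proof}

\subsection{Three propositions and the proof of Theorem \ref{main}}
In Proposition \ref{propvlasov} we attach a solution $f[g]$ of \eqref{vlasov} to each admissible $g$. We write $S[g]:=S[g,f[g]]$ and $\E[g]:=\E[g,f[g]]$.

\begin{proposition}\label{propapprox}
There is an admissible metric $g^a$ such that $\E[g^a]$, $\Gamma[g^a]$ and all their derivatives are $O(\vr^{-N})$ for every $N$.
\end{proposition}

\begin{proposition}\label{propexact}
Let $n=n_0+10$. For large $T$ there is a smooth axisymmetric solution $(g^a+\phi,f)$ of \eqref{EV} in wave coordinates on $\{t\ge T\}$, with
\be\label{remainder}
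\|\vr^2\p\phi\|_{H^n}+\|\vr^2\phi\|_{L^\infty}+\|\p^2\phi\|_{L^\infty}\lesssim t^{-10}.
\ee
Moreover, $|p|\le\epsilon$ on $\operatorname{supp}f$. At $t=T$, for $|\alpha|\le n_0$, we have $|x|\gtrsim T$ on $\operatorname{supp}f$ and
\be\label{fdata}
\|f\|_{L^1}\lesssim M,\qquad|\p_x^\alpha f|\la\vr^{-1},\qquad\|\vr^{-\delta}\p_x^\alpha f\|_{L^1}\lesssim T^{-\delta/2}.
\ee
\end{proposition}

\begin{proposition}\label{propgeo}
If $K$ is large, and then $T$ is large, this solution has property \textup{(iv)} of Theorem \ref{main}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We fix $K$ as in Proposition \ref{propgeo} and let $T\to\infty$, so that $M\to0$. Property (i) follows from \eqref{fdata} and H\"older's inequality. Property (iii) follows from Lemma \ref{first}, \eqref{pw1} and \eqref{remainder}.

At $t=T$ we have $\zeta=0$, and $|\tau|+|\bar x|\gtrsim\vr$ for all clouds. Hence \eqref{h0bound} gives $|\p^\alpha h^0|\lesssim M\vr^{-1-|\alpha|}$ there. Since $g^a-g_1\in\X^{1+\kappa}$ and $\vr\ge T$, each norm $\|g^a-g_1\|_{1+\kappa/2,n}$ tends to zero. As $\kappa/2>1/200$, these facts, \eqref{pw1}, \eqref{pw3} and \eqref{remainder} give the bounds in (ii). The scalar curvature of $\bar g$ is integrable by the constraint equations. So the ADM energy is defined \cite{Bar}, and it is at most $C\limsup|x|^2|\nabla\bar g|\lesssim M+T^{-10}$.

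By (iii), the slices $\{t=\text{const}\}$ are Cauchy surfaces. If there were a larger future development, a timelike curve with $t\to\infty$ would converge to one of its points. The past of that point would meet the initial slice in an unbounded set, which is impossible. It remains to replace $t$ by $t-T$.
\end{proof}

\section{Estimates for the Vlasov part}\label{secvlasov}

The goal of this section is the following proposition.

\begin{proposition}\label{propvlasov}
For large $T$, every admissible $g$ carries a smooth axisymmetric solution $f[g]=\int f_s\,ds$ of \eqref{vlasov} with the following properties.
\begin{enumerate}
\item[(a)] Each $f_s\ge0$ solves \eqref{vlasov} and has integral $m(s)\|f_*\|_{L^1}$. On its support,
\be\label{support}
|p|\le2\epsilon/3,\qquad|x-c(s)|\le Cb(s)+|\tau|/100,\qquad|x-c(s)-\tau v(p)|\la1,
\ee
\be\label{fderiv}
|\p_x^\alpha(\jb\tau^{-1}\p_p)^\beta f_s|\la s^{-1}.
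\ee
\item[(b)] $\E[g_1]\in\Sy^{2,2}$.
\item[(c)] If $g,g'$ are admissible and $g-g'\in\X^\sigma$, $\sigma>1$, then
\be\label{response}
|Z^I(S[g]-S[g'])|\la\vr^{-1-\sigma}d^{-2}(1+\vr^{1/8}/d).
\ee
\end{enumerate}
\end{proposition}

We label the particles of the cloud $s$ by $(y,p)$ in a product of balls slightly larger than $\operatorname{supp}f_*$. For a function $w(s,\tau,y,p)$, we write $w=\OO(W)$ if $|w|\la W$ and the same holds after any number of applications of $s\p_s$, $\jb\tau\p_\tau$, $\p_y$, $\p_p$. The free trajectories are
\[
X^0:=c(s)+b(s)y+\tau v(p).
\]
Suppose that $X=X^0+\OO(\jb\tau\Lambda^{-1/2})$ stays in $\mathcal M_s$. When $s\p_s$ is applied to a function of $(t,X)$, it acts as $sL+\OO(\jb\tau)\cdot\p_x$. Hence an element of $\Sy^{a,a'}$, evaluated at $(t,X)$, is $\OO(\Lambda^{-a}\jb\tau^{-a'})$. By \eqref{pw2}, for $\phi\in\X^\sigma$ we have $(\p^\alpha\phi)(t,X)=\OO(\jb\tau^{-|\alpha|}W_\sigma)$, where we define
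\[
W_\sigma:=\Lambda^{-\sigma}\jb{\tau_+}^{-7/8},\qquad W'_\sigma:=\Lambda^{-\sigma}(\Lambda^{1/8}+\tau_-).
\]

\subsection{The trajectories}
We first take the long range effect of $g_1$ into account by setting
\[
P^1:=p-\int_t^\infty F[g_1](t',X^0,p)\,dt',\qquad X^1:=X^0+\int_s^t\big(V[g_1](t',X^0,P^1)-v(p)\big)dt'.
\]
Since $g_1-\eta\in\Sy^{1,0}$, we have
\be\label{born}
P^1-p=\OO(\Lambda^{-1}),\qquad X^1-X^0=\OO(\jb\tau\Lambda^{-1}).
\ee
By Taylor's formula,
\be\label{residual}
V[g_1](t,X^1,P^1)-\dot X^1=\OO(\Lambda^{-2}),\qquad F[g_1](t,X^1,P^1)-\dot P^1=\OO(\Lambda^{-2}\jb\tau^{-1}).
\ee

\begin{lemma}\label{traj}
For admissible $g$ there are characteristics $(X,P)=(X^1+\xi_1,P^1+\xi_2)$ of \eqref{vlasov} with $\xi_1=\OO(W'_{1+\kappa})$ and $\xi_2=\OO(W_{1+\kappa})$. For $g=g_1$, the index $1+\kappa$ can be replaced by $9/8$. If $g-g'\in\X^\sigma$, $\sigma>1$, then the corresponding characteristics satisfy $X-X'=\OO(W'_\sigma)$ and $P-P'=\OO(W_\sigma)$.
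\end{lemma}
\begin{proof}
Consider first a linear system $\xi_i=-\int_t^\infty(a_{i1}\xi_1+a_{i2}\xi_2+r_i)\,dt'$, $i=1,2$, with
\be\label{coeff}
|a_{12}|\lesssim1,\qquad|a_{11}|+|a_{22}|+\jb\tau|a_{21}|\lesssim\Lambda^{-3/4}\jb\tau^{-1}.
\ee
Note that $\Lambda$ increases with $t$, and that $\Lambda\sim s$ for $\tau\le0$. Direct integration gives, uniformly for $\sigma\ge1$,
\[
\int_t^\infty W_\sigma\lesssim W'_\sigma,\qquad\int_t^\infty\frac{W'_\sigma}{\Lambda^{3/4}\jb\tau}\lesssim\frac{W'_\sigma}{T^{1/2}},\qquad\int_t^\infty\frac{W'_\sigma+\jb\tau W_\sigma}{\Lambda^{3/4}\jb\tau^2}\lesssim\frac{W_\sigma}{T^{1/2}}.
\]
So the system is a contraction in the norm $\sup|\xi_1|/W'_\sigma+A\sup|\xi_2|/W_\sigma$, if $A$ and then $T$ are large, independently of $\sigma$. Applying this with slightly smaller $\sigma$, we get for $\sigma>1$ that
\be\label{volterra}
|r_1|+\jb\tau|r_2|\la W_\sigma\quad\Longrightarrow\quad|\xi_1|\la W'_\sigma,\quad|\xi_2|\la W_\sigma.
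\ee

We now solve
\[
\xi=-\int_t^\infty\big((V,F)[g](t',X^1+\xi_1,P^1+\xi_2)-(\dot X^1,\dot P^1)\big)dt'
\]
in the unit ball of the above norm with $\sigma=1$. These curves stay in $\mathcal M_s$. The differential of the integrand in $\xi$ satisfies \eqref{coeff}, with constants that depend only on the bound $\|g-g_1\|_{1+\kappa/2,10}\le1$. By \eqref{residual} and \eqref{pw2}, its value at $\xi=0$ satisfies the hypothesis of \eqref{volterra} with $\sigma=1+\kappa/2$ and constants of the same kind. Hence there is a unique fixed point for large $T$, and it is smooth in the parameters. The same hypothesis holds with $\sigma=1+\kappa$, and with $\sigma=9/8$ if $g=g_1$. This gives the bounds on $\xi$.

A derivative of $\xi$ with respect to $s\p_s,\p_y,\p_p$ solves the linearized system. Its source consists of derivatives of the previous source, and of terms that contain lower derivatives of $\xi$. These terms are $\la W_\sigma+\Lambda^{-1}\jb\tau^{-1}W'_\sigma\lesssim W_\sigma$ in the first equation, and smaller by $\jb\tau^{-1}$ in the second. So \eqref{volterra} applies inductively. Derivatives in $\tau$ are read off from the differential equation. Finally, $(X-X',P-P')$ solves a system of the same form with source $(V,F)[g]-(V,F)[g']$, and the same argument applies.
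\end{proof}

\subsection{Proof of Proposition \ref{propvlasov}}
We let $f_s(t)\,dx\,dp$ be the image of $m(s)f_*(y,p)\,dy\,dp$ under the map $(y,p)\mapsto(X,P)(t)$.

\noindent$\bullet$ \emph{Proof of} (a). At $\tau=0$, the map $(y,p)\mapsto((X-c(s))/b(s),P)$ is $C^1$-close to the identity, and its derivatives are $\la1$. So $f_s$ is smooth and \eqref{fderiv} holds at $\tau=0$. The first two bounds in \eqref{support} follow from \eqref{born} and Lemma \ref{traj}. Only bounded $s$ contribute to $f[g]$ on a compact set, so $f[g]$ is smooth.

In the variables $Y:=X-c(s)-\tau v(P)$ and $P$, the characteristic system is
\[
\dot Y=V-v(P)-\tau v'(P)F,\qquad\dot P=F.
\]
A derivative $\p_Y^\alpha\p_P^\beta$ of the right hand sides is $\la\Lambda^{-1}\jb\tau^{-|\alpha|}$ and $\la\Lambda^{-1}\jb\tau^{-1-|\alpha|}$ respectively. In particular $|Y|\la1$, which completes \eqref{support}. Now follow the flow from time $t$ to time $s$. Since $\jb\tau$ decreases on the way, the size $|\delta Y|+\jb\tau|\delta P|$ of a variation grows at a rate $\la\Lambda^{-1}\jb\tau^{-1}$, which has bounded integral. Higher variations satisfy the same inequality, with products of lower variations as sources. Hence $(Y,P)$ at time $s$ has bounded derivatives with respect to $\p_x$ and $\jb\tau^{-1}\p_p$ at time $t$. This proves \eqref{fderiv}.

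\noindent$\bullet$ \emph{The source of one cloud.} Consider an integral
\be\label{push}
m(s)\int w(s,\tau,y,p)\,\delta_0(x-X)f_*(y,p)\,dy\,dp,\qquad w=\OO(W).
\ee
We split it with the cutoff $\chi(\tau/b(s))$. For $|\tau|\le2b(s)$ we have $\p_yX=b(s)(\mathrm{Id}+o(1))$, and we solve $X=x$ for $y$. For $|\tau|\ge b(s)$ we have $\p_pX=\tau(v'(p)+o(1))$, and we solve for $p$. In both cases the inverse Jacobian is $\OO(\jb\tau^{-3})$, since $b(s)^{-1}\la1$. Therefore \eqref{push}, as a function of $s,\tau$ and $x'=x-se$, is $\la s^{-1}\jb\tau^{-3}W$. The same holds after any number of applications of $s\p_s$ and $\jb\tau\p_{\tau,x'}$.

The contribution of $f_s$ to $S[g]$ is \eqref{push} with $w=\Sigma(g(t,X),P)$. To compare two such expressions, we interpolate linearly between the triples $(g,X,P)$ and differentiate in the interpolation parameter. This produces integrals \eqref{push} with $w$ of the size of the differences, where the term with $X-X'$ carries one more derivative in $x$. Thus the difference satisfies the above bounds whenever
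\[
(g-g')(t,X),\quad P-P',\quad\jb\tau^{-1}(X-X')\quad\text{are }\OO(W).
\]

\noindent$\bullet$ \emph{Proof of} (c). By Lemma \ref{traj} we can take $W=\Lambda^{-\sigma}(1+\Lambda^{1/8}/\jb\tau)$. Lemma \ref{super} gives \eqref{response}.

\noindent$\bullet$ \emph{Proof of} (b). We compare $(g_1,X,P)$ with $(\eta,X^0,p)$. By \eqref{born} and Lemma \ref{traj}, we can take $W=\Lambda^{-1}$. The source of the free cloud is $mb^{-3}S^*(\tau/b,(x'-\zeta(s)e)/b)$. Replacing $\zeta(s)=\tilde\zeta(s,se)$ by $\tilde\zeta(t,x)$ causes an error of the same size, because their difference is $\la\jb\tau\Lambda^{-1}$, also after differentiation. By Lemma \ref{super},
\[
16\pi S[g_1]+(\Box h^0)(t,x-\tilde\zeta e)\in\Sy^{2,2}.
\]
The other terms of $\E[g_1]$ are of the types $O(h^0,\p\tilde\zeta)\p^2h^0$ and $O(\p h^0,\p^2\tilde\zeta)\p h^0$, which also lie in $\Sy^{2,2}$.\qed

\section{Energy estimate for the metric part and the approximate solution}\label{secapprox}

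We invert the wave operator of $g_1$ with the well cut out:
\[
\Box_*:=g_*^{\alpha\beta}\p_\alpha\p_\beta,\qquad g_*^{-1}:=\eta^{-1}+\big(1-\chi(\bar x/t^{1/8})\big)(g_1^{-1}-\eta^{-1}).
\]
By Lemma \ref{first},
\be\label{gstar}
|g_*-\eta|\lesssim t^{-1},\qquad|Z^I(g_*-\eta)|\la\vr^{-1},\qquad|\p Z^Ig_*|\la\vr^{-9/8}.
\ee

\subsection{The linear estimate}

\begin{lemma}\label{linear}
Let $\sigma>0$ and $R\in\tY^\sigma$. Then $\Box_*\phi=R$ has a solution $\phi\in\X^\sigma$. It is the only solution in $\bigcup_{\sigma'>0}\X^{\sigma'}$.
\end{lemma}
\begin{proof}
Since $\|\p g_*\|_{L^\infty}$ is integrable in time, a homogeneous solution whose energy tends to zero is constant. This gives uniqueness. For existence there are two cases.

\noindent$\bullet$ \emph{The case $R\in\Y^\sigma$.} We may multiply $R$ by $\chi(\vr/\vr_0)$, solve with $\phi=0$ for large $t$, and let $\vr_0\to\infty$. So $\phi$ has compact support. For $0<\sigma'<\sigma$ let
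\[
w:=(2t+\jb x)^{\sigma'}(1+\tilde u+\jb{\tilde u})^{3/8},\qquad\tilde u:=u+\log^2t.
\]
This weight equals $\vr^{\sigma'}\jb{u_+}^{3/8}$ up to logarithms. By \eqref{gstar}, it increases along every future directed $g_*$-causal vector. Hence its derivative has a favorable sign in the backward energy estimate with multiplier $w^2\p_t$, and
\be\label{backward}
\|w\p\phi(t)\|_{L^2}\lesssim\int_t^\infty\|w\Box_*\phi\|_{L^2}\,dt'.
\ee
We apply \eqref{backward} to $\p^\alpha Z^J\phi$, where $Z^J$ contains no translations, and argue by induction on $|J|$. The commutator produces terms of three kinds.
\begin{itemize}
\item Multiples of $\Box_*\p^\alpha Z^{J'}\phi$ with $|J'|<|J|$, which have already been estimated.
\item Terms $\la\vr^{-1}|\p^2\p^{\alpha'}Z^{J'}\phi|$ with $|J'|<|J|$. They are integrable by the induction hypothesis with a larger $\sigma'$.
\item Terms $\la\vr^{-9/8}|\p\p^{\alpha'}Z^J\phi|$ with $|\alpha'|\le|\alpha|$. They are absorbed by Gronwall's inequality.
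\end{itemize}
The weight $(t+|\bar x|)^{\sigma'}\jb{u_+}^{3/8}$ is non-decreasing along the rays from $\bar x=0$. So Hardy's inequality on these rays bounds $d^{-1}Z^I\phi$, and $\phi\in\X^\sigma$.

\noindent$\bullet$ \emph{The case $R\in\Y^{\sigma-1/4}$, supported in the tube.} Let $G(x_\perp):=(2\pi)^{-1}\chi(x_\perp)\log|x_\perp|$ and
\[
\phi_1:=G\big(\cdot/\sqrt{t+z}\big)*_\perp R,
\]
where the convolution is in $x_\perp$. It is supported in $\{d\lesssim t^{1/2}\}$. In this region, \eqref{algebra} shows that $x_iL$ is a combination of $D+B$ and $\p_\perp$, with coefficients $x_i/(t+z)$ and $x_ix_j/(t+z)$. These coefficients stay bounded under all the fields involved. So we may use $u\p_i$ in place of $N_i$.

The fields $\p_\perp$, $u\p_\perp$ and $\Omega$ commute with the convolution. The commutators with $D$, $B$, $(t+z)\p_t$ and $(t+z)\p_z$ are convolutions of the same form, with other compactly supported $L^2$ kernels. By Young's inequality and the width of the tube, each such convolution increases the $L^2$ norm by at most $Ct^{1/2+1/8}$. Therefore
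\[
\|\jb{u_+}^{3/8}Z^I\phi_1\|_{L^2}\la t^{-\sigma-1/8},
\]
and in particular $\phi_1\in\X^\sigma$. Next,
\[
\Box_*\phi_1-R=(\Delta_\perp\phi_1-R)-(\p_t-\p_z)L\phi_1+O(g_*-\eta)\p^2\phi_1.
\]
The first term is $(t+z)^{-1}$ times a convolution of the same form. In the last term we gain $t^{-1}$ by \eqref{gstar}. In the middle term, $L$ gains $t^{-1}$ if it falls on the kernel. If it falls on $R$, it gains $t^{-7/8}$ by the first identity in \eqref{algebra}. Hence $\Box_*\phi_1-R\in\Y^\sigma$, and we are back in the first case.
\end{proof}

\subsection{The error terms}

\begin{lemma}\label{gain}
Let $\sigma\ge1$.
\begin{enumerate}
\item[(a)] A function that satisfies the bounds in \eqref{response} belongs to $\tY^{\sigma+\kappa}$.
\item[(b)] Let $g$ be admissible and, with smooth coefficients $a_i$, let
\[
\mathcal L\psi=g^{\alpha\beta}\p_\alpha\p_\beta\psi+a_1(g)\,\p g\,\p\psi+\big(a_2(g)\,\p^2g+a_3(g)\,\p g\,\p g\big)\psi.
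\]
Then $\mathcal L-\Box_*$ maps $\X^\sigma$ to $\tY^{\sigma+\kappa}$.
\item[(c)] If $g,g'$ are admissible and $g-g'\in\X^\sigma$, $\sigma>1$, then $\E[g]-\E[g']-\Box_*(g-g')\in\tY^{\sigma+\kappa}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We split each function with the cutoff $\chi(\bar x/t^{1/8})\in\Sy^{0,0}$. On the support of the outer part, $d\gtrsim\vr^{1/8}$.

In (a), the inner part lies in $\Y^{\sigma-1/8}$, because $d^{3/8-2}\in L^2$. The outer part, multiplied by $\jb{u_+}^{3/8}$, is $\la\vr^{-1-\sigma-\kappa}d^{-3/2}$. So it lies in $\Y^{\sigma+\kappa}$.

In (b), let first $g=g_1$. The terms of $(\mathcal L-\Box_*)\psi$ are products of $\p\psi$ or $d^{-1}\psi$ with coefficients in $\Sy^{1,1}$, and of $\p^2\psi$ with a coefficient in $\Sy^{1,0}$ that is supported in the tube. The parts in the tube lie in $\Y^\sigma$, and the outer parts in $\Y^{\sigma+1/8}$. For $g=g_1+\phi$, every additional term contains both $\phi\in\X^{1+\kappa}$ and $\psi$. Either one of these two factors is differentiated, or the term contains $d^{-1}\psi$. We put this factor in the weighted $L^2$ space and use \eqref{pw1} for the others. The result lies in $\Y^{\sigma+\kappa}$.

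For (c), note that the admissible metrics form a convex set, and that the linearization of $g^{\alpha\beta}\p_\alpha\p_\beta g-Q$ has the form $\mathcal L$. So (c) follows from (a), (b) and \eqref{response}.
\end{proof}

\subsection{Proof of Proposition \ref{propapprox}}
Let $\sigma_j:=1+j\kappa$. We construct admissible metrics $g_j$ with $\E[g_j]\in\tY^{\sigma_j}$. For $j=1$ this follows from Proposition \ref{propvlasov}(b) and Lemma \ref{gain}(a). Given $g_j$, let $\psi_j\in\X^{\sigma_j}$ solve $\Box_*\psi_j=-\E[g_j]$. It is axisymmetric by uniqueness. We set
\[
g_{j+1}:=g_j+\big(1-\chi(\vr/\vr_j)\big)\psi_j,
\]
where $\vr_j$, independent of $T$, is so large that $\|g_{j+1}-g_j\|_{\sigma_j-\kappa/2,\,10+j}\le2^{-j}$. Then $g_{j+1}$ is admissible. The term $\Box_*(\chi(\vr/\vr_j)\psi_j)$ has compact support, so Lemma \ref{gain}(c) gives $\E[g_{j+1}]\in\tY^{\sigma_{j+1}}$.

The limit $g^a$ is admissible, and $g^a-g_j\in\X^{\sigma_j}$. By Lemma \ref{gain}(c), $\E[g^a]\in\Y^{\sigma_j-1}$ for every $j$.

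By Lemma \ref{first}, $\Gamma:=\Gamma[g^a]$ lies in $\X^{1+\kappa}$. The equation \eqref{bianchi} says that $\mathcal L\Gamma$ lies in every $\Y^\sigma$, for an operator $\mathcal L$ as in Lemma \ref{gain}(b). Hence $\Gamma\in\X^\sigma$ implies $\Box_*\Gamma\in\tY^{\sigma+\kappa}$, and then $\Gamma\in\X^{\sigma+\kappa}$ by Lemma \ref{linear}. So $\Gamma$ lies in every $\X^\sigma$. The Sobolev embedding finishes the proof.\qed

\section{Energy estimate for the remainder}\label{secexact}

In this section we prove Proposition \ref{propexact}. Let $f^a=\int f^a_s\,ds:=f[g^a]$ and $\rho^a:=\int f^adp$. Since $\Sigma_{00}\gtrsim1$, the definition \eqref{reduced} gives $\rho^a\lesssim|\p^2g^a|+|\p g^a|^2+|\E[g^a]|$. By \eqref{sharp} and admissibility,
\be\label{critical}
\|\p g^a\|_{L^\infty}+\|\p^2g^a\|_{L^3}+\|\p g^a\|_{L^6}^2+\|\rho^a\|_{L^3}\lesssim t^{-1}.
\ee
It is essential that \eqref{critical} has no loss. For higher spatial derivatives, and for $\|\p g^a\|_{L^3}$, it holds with $\la$ in place of $\lesssim$. By \eqref{support}, for fixed $(t,x)$ the support of $f^a_s$ in $p$ has measure $\la\jb\tau^{-3}$. So \eqref{fderiv} gives
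\be\label{moments}
\int|\p_x^\alpha f^a|\,dp\la\vr^{-1}d^{-2}.
\ee

For large $\vr_0$, we solve \eqref{vlasov} together with
\be\label{truncated}
\E[g,f]=\big(1-\chi(\vr/\vr_0)\big)\E[g^a]
\ee
backwards in time, with $g=g^a$ and $f_s=f^a_s$ for $t\ge2\vr_0$, and $f=\int f_s\,ds$. We use the standard local theory of the reduced system \cite{CB,Rin}, which is not affected by a given smooth source. Smooth solutions exist locally, are unique, and have finite speed of propagation. They can be continued as long as $g$ stays close to $\eta$, the momenta stay bounded, and the local $H^n$ norms of $\p g$ and $f$ stay bounded. In particular, the differences
\[
\phi:=g-g^a,\qquad\psi_s:=f_s-f^a_s,\qquad\psi:=f-f^a
\]
have compact support, and the solution is axisymmetric. Let
\[
\|w\|_t:=\sum_{|\alpha|\le n}t^{-|\alpha|/(100n)}\|\vr^2\p_x^\alpha w\|_{L^2},\qquad\N(t):=\|\p\phi\|_t .
\]
Our bootstrap assumption, for a large number $\sigma$, is
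\be\label{BA}
\N(t)\le t^{-\sigma}\qquad\text{for }t\ge t_1.
\ee
We put $\nn:=t^{-\sigma+1/100}$. By the Hardy and Sobolev inequalities, $\|\vr^2\phi\|_{L^6}\lesssim\|\vr^2\nabla\phi\|_{L^2}$ and $\|\vr^2\p\phi\|_{H^n}\lesssim\nn$. In this section, $C$ is independent of $\sigma$, whereas $C_\sigma$ and the constants in $\la$ may depend on it. No constant depends on $\vr_0$ or $t_1$.

\subsection{The Vlasov part}

\begin{lemma}\label{vlenergy}
Assume \eqref{BA} with $\sigma$ large. Then $f_s$ satisfies \eqref{support} with slightly larger constants. With $\mathfrak d:=(\p_x,\Lambda^{-1}\p_p)$, we have
\be\label{psis}
\sum_{|\alpha|\le n}\|\vr^2\mathfrak d^\alpha\psi_s\|_{L^2_{x,p}}\la s^{-1}t^{1/2}\nn .
\ee
\end{lemma}
\begin{proof}
The transport operator is $\p_t+(V,\Lambda F)\cdot\mathfrak d$. On the set \eqref{support} we have $|x-c(t)|\ge|\tau|/2-Cb(s)$. Hence \eqref{sharp} and \eqref{pw2} give, on this set,
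\[
|\mathfrak d(V,\Lambda F)[g^a]|\lesssim a_s(t):=\frac1t+\frac{b(s)}{(b(s)+|\tau|)^2}+\jb\tau^{-3/2},\qquad\exp\Big(C\int_t^{t'}a_s\Big)\lesssim\Big(\frac{t'}t\Big)^C .
\]
Higher $\mathfrak d$-derivatives are $\la\jb\tau^{-2}$, and therefore at most $C_\theta s^\theta a_s$ for every $\theta>0$.

The distance $|\delta X|+\Lambda|\delta P|$ between corresponding characteristics of $g$ and $g^a$ satisfies a Gronwall inequality with rate $Ca_s$ and source $C\Lambda(|\phi|+|\nabla\phi|)\lesssim\Lambda^{-1}\nn$. So it is $O(\Lambda^{-1})$, which proves the claim on the support.

The function $\psi_s$ solves the transport equation of $g$ with source $-\big((V,F)[g]-(V,F)[g^a]\big)\cdot\p_{x,p}f^a_s$. We apply $\mathfrak d^\alpha$, $|\alpha|\le n$. By \eqref{fderiv}, the differentiated source is $\la s^{-1}(|\phi|+\jb\tau\sum_{|\beta|\le n}|\nabla^\beta\nabla\phi|)$, up to products in $\phi$ that obey the same $L^2$ bounds. It is supported in a ball of radius $C\jb\tau$ in $x$, and in a set of measure $\la\jb\tau^{-3}$ in $p$. Using the $L^6$ bound for $\phi$, we see that its $L^2_{x,p}$ norm is $\la s^{-1}\jb\tau^{-1/2}\Lambda^{-2}\nn$.

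We estimate the commutators in the norm $\sum_\alpha s^{-\theta|\alpha|}\|\mathfrak d^\alpha\psi_s\|_{L^2}$, with $\theta$ small. Those that come from $g^a$ give the rate $Ca_s$. Those that come from $\phi$ give a rate $\la\Lambda^{-1}s^{n\theta}\nn$, by the Sobolev embedding in $x$. By Gronwall's inequality,
\[
\sum_{|\alpha|\le n}\|\mathfrak d^\alpha\psi_s(t)\|_{L^2}\la s^{-1}\Lambda^{-2}\nn\int_t^\infty\Big(\frac{t'}t\Big)^{C-\sigma}\jb{t'-s}^{-1/2}dt'\lesssim s^{-1}\Lambda^{-2}t^{1/2}\nn.\qedhere
\]
\end{proof}

The support of $\psi_s$ has measure $\la1$ in $(x,p)$, and $\la\jb\tau^{-3}$ in $p$ for fixed $x$. By the Cauchy-Schwarz inequality, for $|\alpha|\le n$,
\be\label{psi1}
\|\vr^2\psi_s\|_{L^1_{x,p}}+\jb\tau^{3/2}\|\vr^2\p_x^\alpha\psi_s\|_{L^2_xL^1_p}\la s^{-1}t^{1/2}\nn,\qquad\|\vr^2\p_x^\alpha\psi\|_{L^2_xL^1_p}\la t^{-1/2}\nn .
\ee
The last bound is too weak by $t^{1/2}$ to be used as a source in the wave equation. We therefore modify the unknown.

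\subsection{The modified metric}
Write the Vlasov equations in divergence form and subtract them:
\be\label{free}
(\p_t+v\cdot\nabla)\psi=r:=-\p_x\cdot A_1-\p_p\cdot A_2,
\ee
\[
A_1=(V[g]-v)\psi+(V[g]-V[g^a])f^a,\qquad A_2=F[g]\psi+(F[g]-F[g^a])f^a.
\]
Let $\ell:=t^{9/10}$ and $q_p(t,x):=4\Sigma(\eta,p)G_p(x)\chi(x/\ell)$. Then
\[
(\Delta-(v\cdot\nabla)^2)q_p=-16\pi\Sigma(\eta,p)\delta_0+\tilde q_p,
\]
with $\tilde q_p$ smooth. We write $[q,\psi]:=\int q_p*\psi(\cdot,p)\,dp$, and define $U:=[q,\psi]$ and $U_1:=-[v\cdot\nabla q,\psi]$. By \eqref{free},
\be\label{normalform}
\p_tU=U_1+R_0,\qquad-\p_tU_1+\Delta U=-16\pi\int\Sigma(\eta,p)\psi\,dp+R_1,
\ee
\[
R_0=[\p_tq,\psi]+[q,r],\qquad R_1=[\tilde q+v\cdot\nabla\p_tq,\psi]+[v\cdot\nabla q,r].
\]

\begin{lemma}\label{modified}
Under the assumption \eqref{BA},
\be\label{Ubound}
\|(\nabla U,U_1)\|_t\la t^{-1/20}\nn,\qquad\|(\nabla^2U,\nabla U_1)\|_t\la t^{-1/2}\nn,
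\ee
\be\label{Rbound}
\|(\nabla R_0,R_1)\|_t\le Ct^{-1}\N+C_\sigma t^{-6/5}\nn.
\ee
\end{lemma}
\begin{proof}
All kernels are supported in $\{|x|\le2\ell\}$, so the weight $\vr^2$ passes through the convolutions. The operator $[\nabla^2q,\cdot]$ is bounded from $L^2_xL^1_p$ to $L^2$. Indeed, its Fourier multiplier is bounded together with all its $p$-derivatives, so one can expand it in a Fourier series in $p$. With \eqref{psi1}, this gives the second bound in \eqref{Ubound}.

Next, $|\nabla q|\lesssim|x|^{-2}$. On functions supported in a ball of radius $C\jb\tau$, convolution with this kernel has $L^2$ norm at most $C\min\{\ell,\jb\tau\}\le C\ell^{1/2}\jb\tau^{1/2}$. By \eqref{psi1},
\[
\|(\nabla U,U_1)\|_t\la\ell^{1/2}t^{1/2}\nn\int\frac{ds}{s\jb\tau}\la t^{-1/20}\nn .
\]

\noindent$\bullet$ \emph{The terms with $r$.} We integrate by parts in $p$ in the term with $A_2$, and use the Hardy-Littlewood-Sobolev inequality. The $\p_x^\alpha$-derivatives of these terms are then bounded by
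\[
\|\vr^2\p_x^\alpha A_1\|_{L^2_xL^1_p}+\|\vr^2\p_x^\alpha A_2\|_{L^{6/5}_xL^1_p}.
\]
The parts that contain $\psi$ are $\la t^{-3/2}\nn$, by \eqref{psi1} and the bounds on $g-\eta$ in $L^\infty$ and on $\p g$ in $L^3$. Consider the parts that contain $f^a$. Those that require $|\alpha|$ derivatives of $\nabla\phi$ in $L^2$ are bounded by $C\|\rho^a\|_{L^3}\|\vr^2\p_x^\alpha\nabla\phi\|_{L^2}$, and we use \eqref{critical}. The others require fewer derivatives. For them, the loss $t^\theta$ in \eqref{moments} is absorbed by the powers of $t$ in the definition of $\|\cdot\|_t$. The total is at most $Ct^{-1}\N$.

\noindent$\bullet$ \emph{The terms with smooth kernels.} Let $a$ be one of $\tilde q$, $\nabla\p_tq$, $v\cdot\nabla\p_tq$, or an $x$-derivative of these. Then $\|\p_pa\|_{L^2_x}+\ell\|\nabla a\|_{L^2_x}\lesssim\ell^{-3/2}$. We express $\psi$ by Duhamel's formula for \eqref{free}, and move the derivatives on $A_1$ and $A_2$ to the kernel $a_p(x-x'+(t'-t)v)$. By Minkowski's inequality,
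\be\label{lowfreq}
\|\vr^2[a,\psi](t)\|_{L^2}\lesssim\ell^{-5/2}\int_t^\infty\big(\|\vr^2A_1\|_{L^1_{x,p}}+t'\|\vr^2A_2\|_{L^1_{x,p}}\big)dt'.
\ee
By \eqref{moments}, $\|\rho^a\|_{L^{6/5}}\la t^{-1/2}$ and $\|\rho^a\|_{L^2}\la t^{-1}$. On the support of $\psi_s$ we have $|g-\eta|+\jb\tau|\p g|\la\Lambda^{-1}$. With \eqref{psi1} we obtain
\[
\|\vr^2A_1\|_{L^1_{x,p}}\la t^{-1/2}\nn,\qquad\|\vr^2A_2\|_{L^1_{x,p}}\la t^{-1}\nn.
\]
So \eqref{lowfreq} is $\la t\ell^{-5/2}\nn=t^{-5/4}\nn$. This proves \eqref{Rbound}.
\end{proof}

\subsection{Proof of Proposition \ref{propexact}}
Subtracting $\E[g^a]$ from \eqref{truncated}, we get
\be\label{phieq}
g^{\alpha\beta}\p_\alpha\p_\beta\phi=-16\pi\int\Sigma(\eta,p)\psi\,dp+R_2 .
\ee
Here $R_2$ consists of $-\chi(\vr/\vr_0)\E[g^a]$ and of terms
\[
O(\p g^a,\p\phi)\,\p\phi,\qquad O\big(\p^2g^a,(\p g^a)^2\big)\phi,\qquad\int O(\phi)f^adp,\qquad\int O(g-\eta)\psi\,dp.
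\]
Thus $R_2$ satisfies the bound \eqref{Rbound}. As before, we use \eqref{critical} for the terms of top order, the powers of $t$ in the norm for those of lower order, and \eqref{psi1} for the last term.

Let $\tilde\phi:=\phi-U$ and $\Pi:=\p_t\phi-U_1$. By \eqref{normalform}, the linear density term cancels:
\begin{align*}
\p_t\nabla\tilde\phi&=\nabla\Pi-\nabla R_0,\\
g^{00}\p_t\Pi+2g^{0i}\p_i\Pi+g^{ij}\p_i\p_j\tilde\phi&=R_2-R_1+O(g-\eta)(\p_tU_1,\nabla U_1,\nabla^2U).
\end{align*}
By Lemma \ref{modified} and \eqref{normalform}, all source terms satisfy \eqref{Rbound}. This is a symmetrizable hyperbolic system for $(\Pi,\nabla\tilde\phi)$. We have $\|\p g\|_{L^\infty}+|\p\log\vr|\le C/t$. So the usual energy estimate gives, for $\tilde\N:=\|(\Pi,\nabla\tilde\phi)\|_t$,
\[
\tilde\N(t)\le C\int_t^\infty(\tilde\N+\N)\frac{dt'}{t'}+C_\sigma t^{-\sigma-1/10}.
\]
By \eqref{Ubound}, $|\N-\tilde\N|\le C_\sigma t^{-\sigma-1/30}$. Hence
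\[
\N(t)\le\Big(\frac C\sigma+C_\sigma t^{-1/30}\Big)t^{-\sigma}.
\]
We choose $\sigma$ large, and then $T$ large. This improves \eqref{BA}, so the solution exists down to $t=T$ and satisfies \eqref{BA}. With \eqref{phieq}, which bounds $\p_t^2\phi$, we get \eqref{remainder}.

By \eqref{psis} and the Sobolev embedding, which costs $\Lambda^{3/2}$, we have $|\p_x^\alpha f_s|\la s^{-1}$ for $|\alpha|\le n_0$. At $t=T$ we have $|x|\sim s$ on the support of $f_s$, and this support has measure $\la1$. By the last bound in \eqref{support}, a given point $(x,p)$ lies in it only for a set of $s$ of measure $\la1$. This gives \eqref{fdata}.

The same argument applies to any larger $n$ on some interval $[T_n,\infty)$. On $[T,T_n]$, higher regularity propagates locally by the standard theory. Hence a subsequence converges in $C^\infty_{loc}$ as $\vr_0\to\infty$. The limit solves \eqref{vlasov} and $\E=0$, and satisfies all the above bounds.

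Finally, $\Gamma=\Gamma[g]$ solves the homogeneous equation \eqref{bianchi}, and $\|\Gamma\|_{H^1}\lesssim t^{1-\sigma}$ by Proposition \ref{propapprox}. By \eqref{critical}, the energy estimate gives $\|\p\Gamma(t)\|_{L^2}\lesssim(t'/t)^C\|\p\Gamma(t')\|_{L^2}\lesssim (t')^{C+1-\sigma}$ for $t'\ge t$. We may assume $\sigma>C+1$. Letting $t'\to\infty$, we get $\Gamma=0$.\qed

\section{The incomplete geodesics}\label{secgeo}

In this section we prove Proposition \ref{propgeo}. Let $t\ge4T$, so that $m=Kb/t$. We use the coordinate $y:=x-c(t)$, and $\p_t$ is now taken at fixed $y$. For $|y|\le1$ and $h:=g-\eta$, Lemma \ref{first}, \eqref{pw2} and \eqref{remainder} give
\be\label{hcore}
|h|\la t^{-1},\qquad h_{LL}=-2\zeta'+m\Phi(y/b)+O(t^{-1-\kappa/2}).
\ee
The same holds after applying up to four derivatives $\p_y$ and one derivative $t\p_t$.

Consider a geodesic with $g^{\alpha\beta}p_\alpha p_\beta=-\mu^2$, $\mu\in\{0,1\}$, and $p_z>0$. Set $w=(w_\perp,w_3):=(p_\perp,\mu)/p_z$. In the coordinate $y$, the Hamiltonian $-p_0-(1+\zeta')p_z$ has the form $p_z\mathcal K(t,y,w)$. At $w=0$ we have $-p_0/p_z=1-\frac12h_{LL}+O(h^2)$. So \eqref{hcore} gives
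\be\label{K}
\mathcal K=\jb w-1-\tfrac12m\Phi(y/b)+\mathcal R_0(t,y)+w\cdot\mathcal R_1(t,y,w).
\ee
Here $\mathcal R_0=O(t^{-1-\kappa/2})$ and $\mathcal R_1=O(t^{-3/4})$, together with up to four derivatives in $(y,w)$ and one derivative $t\p_t$. Hamilton's equations become
\be\label{hamilton}
\begin{gathered}
\dot p_z=\nu p_z,\qquad\nu:=-\p_{y_z}\mathcal K,\qquad\dot y_z=\mathcal K-w\cdot\p_w\mathcal K,\qquad\dot w_3=-\nu w_3,\\
\dot y_\perp=\p_{w_\perp}\mathcal K,\qquad\dot w_\perp=-\p_{y_\perp}\mathcal K-\nu w_\perp .
\end{gathered}
\ee
Recall \eqref{well}, and define
\[
\nu_0:=\frac{\lambda m}b=\frac{\lambda K}t,\qquad\omega^2:=\frac{\omega_0^2m}{b^2},\qquad I:=|w_\perp|^2+\omega^2|y_\perp|^2 .
\]
For a small $\beta>0$, we make the bootstrap assumption
\be\label{trap}
|y_z|\le\beta b,\qquad I+w_3^2\le\beta^2\omega_0^2m .
\ee
From now on, the constants in $O(\cdot)$ are independent of $\beta$ and $K$, and $o(1)\to0$ as $T\to\infty$ for fixed $\beta$ and $K$.

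\noindent$\bullet$ \emph{The longitudinal motion.} By \eqref{K} and \eqref{hamilton},
\be\label{longitudinal}
\nu=\nu_0\big(1+O(\beta)+o(1)\big),\qquad\frac d{dt}\frac{y_z}b=\nu_0\Big(-\frac{y_z}b+O(\beta^2)+o(1)\Big).
\ee
Hence, for small $\beta$, the geodesic cannot leave \eqref{trap} through $|y_z|=\beta b$.

\noindent$\bullet$ \emph{The transverse motion.} Let $E:=\mathcal K-\mathcal K|_{y_\perp=w_\perp=0}$. By axisymmetry, $E$ is even in $(y_\perp,w_\perp)$, so it vanishes to second order at the origin. By \eqref{K}, the three blocks of its Hessian are
\[
\p^2_{w_\perp}E=\mathrm{Id}+o(1),\qquad\p^2_{y_\perp}E=\omega^2\big(\mathrm{Id}+O(\beta)+o(1)\big),\qquad\p_{y_\perp}\p_{w_\perp}E=o(\omega).
\]
Thus $2E=I(1+O(\beta)+o(1))$. Applying Taylor's formula to the derivatives of $E$ in the same way, we get
\[
\p_tE=O(I/t),\qquad\p_{y_z}E=O(I/b),\qquad w_3\p_{w_3}E=o(I).
\]
Moreover $\dot y_z=O(\beta m)$. In the total derivative of $E$, the Hamiltonian terms of the second line of \eqref{hamilton} cancel. Therefore
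\[
\dot E=-\nu_0|w_\perp|^2+\big(O(\beta+K^{-1})+o(1)\big)\nu_0I .
\]
Let $J:=\frac12\nu_0\,y_\perp\cdot w_\perp$. Since $\nu_0=o(\omega)$, we have $J=o(I)$ and
\[
\dot J=\tfrac12\nu_0\big(|w_\perp|^2-\omega^2|y_\perp|^2\big)+\big(O(\beta)+o(1)\big)\nu_0I.
\]
We fix $\beta$ small and $K$ large, with $\lambda K\ge8$. For large $T$, the quantity $\tilde I:=2(E+J)+w_3^2$ differs from $I+w_3^2$ by at most ten percent, and it satisfies
\[
\frac{d\tilde I}{dt}\le-\frac{\nu_0}2\tilde I\le-\frac4t\tilde I .
\]
Since $\dot m\ge-2m/t$, the ratio $\tilde I/m$ does not increase.

\noindent$\bullet$ \emph{Conclusion.} Consider the geodesics that satisfy \eqref{trap} strictly at $t=4T$, with the right hand sides halved. For each $\mu\in\{0,1\}$ they form an open set, which contains $y=0$, $p=p_ze$ for large $p_z$. We have shown that they satisfy \eqref{trap} for all later times. By \eqref{longitudinal}, $p_z(t)\ge p_z(4T)(t/4T)^4$. Since $p^0\sim p_z$, their affine length $\int dt/p^0$ is finite.

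We have $(\p_t^2-\p_z^2)h=(\p_t-\p_z)Lh$ in the original coordinates, and this is $\la t^{-2}$ for $|y|\le1$. So the equation $\E=0$, together with \eqref{hcore} and \eqref{well}, gives $|S|\la t^{-1}$ and
\[
16\pi S_{LL}=-\Delta_\perp h_{LL}+o(\omega^2)=4\omega^2\big(1+O(\beta)+o(1)\big).
\]
The tangent of the affinely parametrized geodesic is $\dot\gamma=p_z(L+O(|w|+|h|))$. Hence
\[
\Ric(\dot\gamma,\dot\gamma)=8\pi S(\dot\gamma,\dot\gamma)\ge\omega^2p_z^2\longrightarrow\infty .
\]
In a $C^2$ extension through which $\gamma$ continued, this scalar would stay bounded. This proves Proposition \ref{propgeo}, and completes the proof of Theorem \ref{main}.\qed

\end{document}
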